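# Merging for spin systems with nonreciprocal interactions: Poincaré and log-Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the heat-bath dynamics of $N$ Ising spins merges in time $O(\log N)$ whenever the coupling matrix has operator norm at most $1/2$, even if that matrix is not symmetric and depends on time. We prove dimension-free functional inequalities for the invariant measure, which has no explicit form, and treat several disordered examples.

## 1. Introduction

### 1.1. Background

This article concerns spin systems in which the influence of one site on another need not be reciprocated. Each site is resampled from a law that depends on the other sites, but these laws are not assumed to be the conditional distributions of any measure. The resulting chain is in general not reversible, and its invariant measure is unknown.

The basic example is the kinetic Ising model. Let $J$ be a real $N\times N$ matrix with zero diagonal and let $b\in\mathbb R^N$. Each coordinate $j$ of $x\in\{-1,1\}^N$ is replaced, at rate one, by a random sign with mean
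$$\tanh h_j(x),\qquad h_j(x)=b_j+\sum_iJ_{ji}x_i. \tag{1.1}$$
With Gaussian couplings this is the asymmetric spin glass of Crisanti and Sompolinsky [13]. How small must $J$ be for the chain to forget its starting point quickly?

The classical answer is Dobrushin's condition, which does not require reversibility [17, 22]. It asks that the matrix of absolute values $(|J_{ji}|)$ be small, and so it ignores cancellations. For Gaussian couplings of variance $\beta^2/N$ it requires $\beta=O(N^{-1/2})$.

For symmetric $J$ there is a much better answer. Bauerschmidt and Bodineau [7] and Eldan, Koehler and Zeitouni [18] proved functional inequalities under the condition $\lambda_{\max}(J)-\lambda_{\min}(J)<1$, which holds if $\|J\|<1/2$. Optimal mixing followed in [2]. Interactions of higher order are treated in [1, 3]. For the symmetric Sherrington–Kirkpatrick model, Wang [28] obtained optimal mixing for $\beta<1/2$; see [9] for polynomial mixing beyond that value and [25] for the critical point. These works all concern chains that are reversible with respect to an explicit Gibbs measure.

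Without symmetry, the rigorous work on spin glasses known to us describes limits, as $N\to\infty$, of empirical measures or correlation functions [4, 8, 15, 20]. It does not control the law of the whole configuration. Functional inequalities for nonreversible processes have been obtained under coupling hypotheses in [12] and, for diffusions, in [24]. We know of no earlier criterion for (1.1) in terms of $\|J\|$ when $J$ is not symmetric.

Our aim is to give such a criterion. We use the semigroup interpolation of Bakry and Émery [5], with a Dirichlet form that moves with the law of the chain. Related computations for reversible chains are in [11] and, for gradient forms that depend on the measure, in [19]. As in [14, 26], we regard the transition kernel as an operator between the $\ell^2$ spaces of the laws at two different times.

### 1.2. Basic notation

Let $S$ be a finite set and $V=S^N$. Write $x^{j,z}$ for the configuration $x$ with its $j$th coordinate replaced by $z$, and set $\nabla_{j,z}f(x)=f(x^{j,z})-f(x)$. For each $j$, let $q_j(\cdot|x)$ be a positive probability measure on $S$ that does not depend on $x_j$. Set
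$$L_jf(x)=\sum_zq_j(z|x)\nabla_{j,z}f(x),\qquad \Gamma_jf(x)=\sum_zq_j(z|x)\big(\nabla_{j,z}f(x)\big)^2,$$
and $L=\sum_jL_j$, $\Gamma=\sum_j\Gamma_j$. Then
$$L_j(f^2)-2fL_jf=\Gamma_jf. \tag{1.2}$$

The laws $q_j$ may depend on time in a piecewise continuous way, and we omit this dependence from the notation. Let $P_{s,t}$ be the transition kernel from time $s$ to time $t$ of the chain generated by $L$. One unit of time corresponds, on average, to $N$ single-site updates.

In the time homogeneous case we write $P_t=e^{tL}$ and let $\pi$ be the invariant measure. With $\mathcal E(f)=-\pi(fLf)=\frac12\pi(\Gamma f)$, the spectral gap $\lambda$ and the logarithmic Sobolev constant $\alpha$ are the largest numbers such that, for all $f$,
$$\lambda\operatorname{Var}_\pi(f)\le\mathcal E(f),\qquad \alpha\operatorname{Ent}_\pi(f^2)\le\mathcal E(f).$$
Here $\operatorname{Ent}_\pi(g)=\pi(g\log g)-\pi(g)\log\pi(g)$. The norm of a matrix is always its Euclidean operator norm.

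### 1.3. Merging time

We use the terminology of [26].

**Definition 1.1.** For $\varepsilon\in(0,1)$, the total variation merging time is
$$T_{\rm TV}(\varepsilon)=\inf\Big\{t:\max_{x,y}\|P_{0,t}(x,\cdot)-P_{0,t}(y,\cdot)\|_{\rm TV}\le\varepsilon\Big\}.$$

For a time homogeneous chain this quantity bounds the usual mixing time. The question raised above can now be made precise.

**Problem 1.2.** Is there an absolute constant $\sigma>0$ such that every chain (1.1) with $\|J\|\le\sigma$ has merging time $O(\log N)$ and a spectral gap bounded below independently of $N$ and $b$?

### 1.4. The influence coefficient

For $\xi\in\mathbb R^S$ with $\sum_w\xi(w)=0$, set $|\xi|_1=\sum_w|\xi(w)|$ and
$$q_j^{i,\xi}(z|x)=\sum_w\xi(w)\,q_j(z|x^{i,w}).$$
This is the change in the update law at $j$ caused by a change $\xi$ in the distribution of the spin at $i$. It has total mass zero, and it vanishes when $i=j$. For $\nu\in\mathbb R^S$, let $\|\nu\|_{j,x}^2=\sum_z\nu(z)^2/q_j(z|x)$.

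**Definition 1.3.** The chain has influence coefficient at most $\theta$ if, at all times, for all $x$ and all $\xi_1,\dots,\xi_N$ of total mass zero,
$$\sum_j\Big\|\sum_iq_j^{i,\xi_i}(\cdot|x)\Big\|_{j,x}^2+\sum_{i,j}\big\|q_j^{i,\xi_i}(\cdot|x)\big\|_{j,x}^2\le\theta^2\sum_i|\xi_i|_1^2. \tag{1.3}$$

The first sum in (1.3) keeps the signs of the influences, and the second involves only their squares. Sections 2 and 4 develop the consequences of $\theta<1$. For the Ising model they give the following answer to Problem 1.2.

**Theorem 1.4.** Consider the chain (1.1), where $J$ need not be symmetric and both $J$ and $b$ may depend on time.

1. If $\|J\|\le1/2$ at all times, then
$$T_{\rm TV}(\varepsilon)\le216\log N+144\log(1/\varepsilon).$$
If the chain is also time homogeneous, then $\lambda\ge1/300$.
2. For every $\sigma<1$ there is $c(\sigma)>0$ with the following property. If $\|J\|\le\sigma$ and $\max_i\sum_jJ_{ji}^2\le c(\sigma)$ at all times, then the conclusions of part 1 hold with constants depending only on $\sigma$.
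3. In either case, suppose that the chain is time homogeneous and that $|b_i|+\sum_j(|J_{ij}|+|J_{ji}|)\le B$ for all $i$. Then $\alpha$ is bounded below by a positive constant depending only on $B$ and, in the second case, on $\sigma$.

Parts 1 and 2 are proved in Section 3.1 in a stronger form, which allows interactions of any order. Part 3 is proved in Section 4.2.

**Remark 1.5.** The order $\log N$ is optimal already for $J=0$. The threshold $1$ in part 2 is optimal because the Curie–Weiss chain, $J_{ij}=\beta/N$, mixes exponentially slowly for $\beta>1$ (see [21]). The supremum of the admissible $\sigma$ in Problem 1.2 therefore lies in $[1/2,1]$. We do not determine it. Nor do we know whether part 3 has an analogue without the bound $B$.

## 2. Singular values and Poincaré inequalities

Since $\pi$ is unknown, we look for an inequality that is preserved by the evolution. Throughout this section, $\rho_0$ is a probability measure on $V$ and $\rho_s=\rho_0P_{0,s}$. This measure is positive for $s>0$.

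### 2.1. Dirichlet forms

Given a probability measure $\rho$ on $V$, let $E_i$ be the conditional expectation under $\rho$ given $(x_k)_{k\ne i}$. Set
$$\mathcal G_\rho(f)=\sum_i\rho\big[(f-E_if)^2\big]=\sum_i\min_g\rho\big[(f-g)^2\big],$$
where the $i$th minimum is over functions $g$ that do not depend on $x_i$. This is the Dirichlet form of the reversible heat-bath chain of $\rho$, which in general differs from the chain generated by $L$. The minimum may be restricted to $\|g\|_\infty\le\|f\|_\infty$, so $\mathcal G_\rho(f)$ is continuous in $(\rho,f)$. If $\rho$ is a product measure, the Efron–Stein inequality gives $\operatorname{Var}_\rho(f)\le\mathcal G_\rho(f)$.

Let $v_jf(x)$ be the variance of $z\mapsto f(x^{j,z})$ under $q_j(\cdot|x)$, and set $\mathcal V_\rho(f)=\sum_j\rho(v_jf)$.

**Lemma 2.1.** For all $\rho$ and $f$, we have $\rho(\Gamma f)\ge\mathcal G_\rho(f)+\mathcal V_\rho(f)$.

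*Proof.* Fix $(x_k)_{k\ne j}$. Let $U$ be the value of $f$ when $x_j$ is drawn from the conditional law of $\rho$. Let $U'$ be its value when $x_j$ is drawn independently from $q_j$. Then
$$E_j\Gamma_jf=\mathbb E(U-U')^2\ge\operatorname{Var}U+\operatorname{Var}U'.$$
Integrate and sum over $j$. ∎

### 2.2. A monotonicity formula

Fix $t>0$ and a function $f$, and set $f_s=P_{s,t}f$. Except at finitely many times, $\partial_s\rho_s=\rho_sL$ and $\partial_sf_s=-Lf_s$. The mean $\rho_s(f_s)$ is constant, so (1.2) gives
$$\frac d{ds}\operatorname{Var}_{\rho_s}(f_s)=\rho_s(\Gamma f_s). \tag{2.1}$$

**Proposition 2.2.** Assume (1.3) with $\theta\in(0,1)$. For all but finitely many $s\in(0,t)$,
$$\frac d{ds}\mathcal G_{\rho_s}(f_s)\ge(1-\theta)\,\rho_s(\Gamma f_s) \tag{2.2}$$
and
$$\frac d{ds}\mathcal G_{\rho_s}(f_s)\ge(1-\theta^2)\,\mathcal G_{\rho_s}(f_s). \tag{2.3}$$

*Proof.* Drop the subscript $s$. Set $g_i=E_if$ and $\phi_i=f-g_i$. The function $\partial_sg_i$ does not depend on $x_i$, so it is orthogonal to $\phi_i$ in $\ell^2(\rho)$. Using (1.2), we obtain
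$$\frac d{ds}\rho(\phi_i^2)=\rho\big(L(\phi_i^2)\big)-2\rho(\phi_iLf)=\sum_j\rho\big(\Gamma_j\phi_i-2\phi_iL_jg_i\big). \tag{2.4}$$
The term $j=i$ equals $\rho(\Gamma_if)$, because $\nabla_{i,z}g_i=0$.

To treat the other terms, define for each $x$
$$\xi_i^x(w)=\rho\big(x_i=w\mid(x_k)_{k\ne i}\big)\,\phi_i(x^{i,w}),\qquad \nu_{ji}(z|x)=q_j^{i,\xi_i^x}(z|x).$$
The vector $\xi_i^x$ has total mass zero, and
$$|\xi_i^x|_1^2=\big(E_i|\phi_i|(x)\big)^2\le E_i(\phi_i^2)(x). \tag{2.5}$$
Moreover, $\nu_{ji}(z|\cdot)=E_i[\phi_i\,q_j(z|\cdot)]$.

Let $j\ne i$. Since $\nabla_{j,z}g_i$ does not depend on $x_i$,
$$\rho(\phi_iL_jg_i)=\rho\Big(\sum_z\nu_{ji}(z|\cdot)\nabla_{j,z}g_i\Big)=\rho\Big(\sum_z\nu_{ji}(z|\cdot)\big(\nabla_{j,z}f-\nabla_{j,z}\phi_i\big)\Big).$$
The differences $\nabla_{j,z}\phi_i$ involve the unknown dependence of the conditional law of $x_i$ on $x_j$. We do not need to estimate them, because completing the square gives, at each $x$,
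$$\Gamma_j\phi_i+2\sum_z\nu_{ji}(z|x)\nabla_{j,z}\phi_i\ge-\|\nu_{ji}(\cdot|x)\|_{j,x}^2.$$
Set $\nu_j=\sum_i\nu_{ji}$ and recall that $\nu_{jj}=0$. Summing (2.4) over $i$ yields
$$\frac d{ds}\mathcal G_\rho(f)\ge\rho(\Gamma f)-\sum_x\rho(x)\Big(2\sum_{j,z}\nu_j(z|x)\nabla_{j,z}f(x)+\sum_{i,j}\|\nu_{ji}(\cdot|x)\|_{j,x}^2\Big).$$

Let $r\in(0,1]$. As $\nu_j(\cdot|x)$ has total mass zero, we may center $z\mapsto\nabla_{j,z}f(x)$ under $q_j(\cdot|x)$. The Cauchy–Schwarz inequality then gives
$$2\sum_z\nu_j(z|x)\nabla_{j,z}f(x)\le r\,v_jf(x)+r^{-1}\|\nu_j(\cdot|x)\|_{j,x}^2.$$
Apply (1.3) at the point $x$ to the vectors $\xi_i^x$, and use $r^{-1}\ge1$ and (2.5). This gives
$$\frac d{ds}\mathcal G_\rho(f)\ge\rho(\Gamma f)-r\,\mathcal V_\rho(f)-r^{-1}\theta^2\,\mathcal G_\rho(f).$$
By Lemma 2.1, the choice $r=\theta$ gives (2.2) and the choice $r=1$ gives (2.3). ∎

### 2.3. Singular values

**Theorem 2.3.** Assume (1.3) with $\theta\in(0,1)$. Suppose that $\rho=\rho_0$ satisfies
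$$(1-\theta)\operatorname{Var}_\rho(f)\le\mathcal G_\rho(f)\qquad\text{for all }f, \tag{2.6}$$
as every product measure does. Then $\rho_t$ satisfies (2.6) for every $t$. Moreover, the second largest singular value of $P_{0,t}:\ell^2(\rho_t)\to\ell^2(\rho_0)$ is at most $e^{-(1-\theta)t/2}$; that is,
$$\operatorname{Var}_{\rho_0}(P_{0,t}f)\le e^{-(1-\theta)t}\operatorname{Var}_{\rho_t}(f). \tag{2.7}$$
If the chain is time homogeneous, then $\pi$ satisfies (2.6) and $\lambda\ge(1-\theta)/2$.

*Proof.* By (2.1) and (2.2), the continuous function
$$s\mapsto\mathcal G_{\rho_s}(f_s)-(1-\theta)\operatorname{Var}_{\rho_s}(f_s)$$
is nondecreasing. It is nonnegative at $s=0$, and hence also at $s=t$. This proves (2.6) for every $\rho_t$.

By Lemma 2.1, the right-hand side of (2.1) is therefore at least $(1-\theta)\operatorname{Var}_{\rho_s}(f_s)$. This gives (2.7).

In the time homogeneous case the chain is irreducible, so $\rho_t\to\pi$. Starting from a point mass, we obtain (2.6) for $\pi$. Finally, Lemma 2.1 gives $\mathcal G_\pi(f)\le2\mathcal E(f)$. ∎

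### 2.4. Total variation

The spectral gap alone would give a merging time of order $\log(1/\min\pi)$, which is at least linear in $N$. Inequality (2.3) does better because it holds for every initial measure.

**Theorem 2.4.** Assume (1.3) with $\theta\in(0,1)$. For all $\rho_0$ and $f$,
$$\mathcal G_{\rho_0}(P_{0,t}f)\le e^{-(1-\theta^2)t}\,\mathcal G_{\rho_t}(f). \tag{2.8}$$
Consequently,
$$T_{\rm TV}(\varepsilon)\le\frac{3\log N+2\log(1/\varepsilon)}{1-\theta^2}.$$

*Proof.* Integrating (2.3) gives (2.8). Let $x$ and $y$ differ at exactly one site, and take $\rho_0=\frac12(\delta_x+\delta_y)$ and $0\le f\le1$. The left-hand side of (2.8) is $\frac14(P_{0,t}f(x)-P_{0,t}f(y))^2$, while $\mathcal G_{\rho_t}(f)\le N/4$. Hence
$$\|P_{0,t}(x,\cdot)-P_{0,t}(y,\cdot)\|_{\rm TV}\le\sqrt N\,e^{-(1-\theta^2)t/2}.$$
Any two configurations are joined by at most $N$ such steps, and the result follows. ∎

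## 3. Examples involving the influence coefficient

From now on $S=\{-1,1\}$. We write $x^i$ for $x$ with its $i$th coordinate flipped, and set $\partial_if(x)=\frac12(f(x^{i,1})-f(x^{i,-1}))$. Every positive update law has the form
$$q_j(z|x)=\tfrac12\big(1+z\,m_j(x)\big),\qquad m_j=\tanh h_j,$$
where $h_j$ does not depend on $x_j$. Let $J(x)$ be the matrix with entries $J_{ji}(x)=\partial_ih_j(x)$. For the model (1.1), this is the coupling matrix.

### 3.1. Binary spins

**Proposition 3.1.** Let $0<\eta\le1/2$. Suppose that, at all times and for all $x$, the matrix $J=J(x)$ satisfies
$$\|J\|\le\sigma,\qquad\max_{i,j}|J_{ji}|\le\eta,\qquad\max_j\sum_iJ_{ji}^2\le r,\qquad\max_i\sum_jJ_{ji}^2\le c.$$
Then (1.3) holds with
$$\theta^2=\Big(\sigma+\min\big\{\tfrac12,\tfrac43\eta\big\}\sqrt{rc}\Big)^2+4rc+c\Big(\frac{\sinh2\eta}{2\eta}\Big)^2. \tag{3.1}$$

*Proof.* Fix $x$. Write $\xi_i=\frac12u_i(\delta_1-\delta_{-1})$, so that $|\xi_i|_1=|u_i|$ and $q_j^{i,\xi_i}(z|x)=\frac12z\,u_i\,\partial_im_j$. With $A_{ji}=\partial_im_j/\sqrt{1-m_j^2}$, the left-hand side of (1.3) equals
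$$|Au|^2+\sum_iu_i^2\sum_jA_{ji}^2. \tag{3.2}$$

Set $T_{ji}=\frac12\tanh(2J_{ji})$. Since $h_j(x^i)=h_j(x)-2x_iJ_{ji}$, the addition formula for $\tanh$ gives
$$A_{ji}=\frac{\sqrt{1-m_j^2}\;T_{ji}}{1-2x_im_jT_{ji}}.$$
For $a,a'\in(-1,1)$ we have $1-aa'\ge\sqrt{1-a^2}\sqrt{1-a'^2}$. Therefore
$$|A_{ji}|\le\tfrac12\sinh(2|J_{ji}|)\le\frac{\sinh2\eta}{2\eta}\,|J_{ji}|. \tag{3.3}$$
This bounds the second term of (3.2) by $|u|^2$ times the last term of (3.1).

For the first term, rewrite the formula for $A_{ji}$ as
$$A_{ji}=\sqrt{1-m_j^2}\;T_{ji}+m_jR_{ji},\qquad R_{ji}=2x_iT_{ji}A_{ji}.$$
The Cauchy–Schwarz inequality in each row gives $(Au)_j^2\le(Tu)_j^2+(Ru)_j^2$. Hence
$$\|A\|^2\le\|T\|^2+\|R\|^2. \tag{3.4}$$

We use two elementary bounds, valid for $0\le y\le1$. First, $y\coth y\le1+y^2/3$ gives
$$0\le y-\tanh y\le\frac{y^3}{3+y^2}\le\min\Big\{\frac{y^2}4,\frac{y^3}3\Big\}.$$
Second, the power series of $\sinh^2y$ has nonnegative coefficients, so
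$$\sinh^2y\le y^2+(\sinh^21-1)\,y^4\le y^2(1+y^2/2)\le y^2\cosh y.$$
Take $y=2|J_{ji}|$. Together with (3.3), these bounds yield
$$|T_{ji}-J_{ji}|\le\min\big\{\tfrac12,\tfrac43\eta\big\}J_{ji}^2,\qquad|R_{ji}|\le\tfrac12\tanh y\,\sinh y\le2J_{ji}^2.$$
By the Schur test, a matrix whose entries are bounded in absolute value by $J_{ji}^2$ has norm at most $\sqrt{rc}$. Inserting this in (3.4) completes the proof. ∎

**Theorem 3.2.** Parts 1 and 2 of Theorem 1.4 hold for arbitrary fields $h_j$, provided that their hypotheses are satisfied by $J(x)$ for every $x$.

*Proof.* Every entry, row and column of $J$ has Euclidean norm at most $\|J\|$. If $\|J\|\le1/2$, we may therefore take $\sigma=\eta=1/2$ and $r=c=1/4$. Then
$$\theta^2=\frac{25}{64}+\frac14+\frac{\sinh^21}4<0.986.$$
Thus $1-\theta^2>1/72$ and $(1-\theta)/2>1/300$. Theorems 2.3 and 2.4 give part 1.

For part 2, take $r=1$ and $\eta=\sqrt c$. The right-hand side of (3.1) tends to $\sigma^2<1$ as $c\to0$, so the same theorems apply for small $c$. ∎

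### 3.2. The nonreciprocal Sherrington–Kirkpatrick model

Fix $\tau\in[-1,1]$. Let $G_{ii}=0$, and let the pairs $(G_{ij},G_{ji})$, $i<j$, be independent centered Gaussian vectors with variances $1/N$ and correlation $\tau$. The values $\tau=1,0,-1$ give symmetric, independent and antisymmetric couplings. Consider (1.1) with $J=\beta G$.

**Theorem 3.3.** Let $0<\beta\le0.418$. There is $C=C(\beta)$ such that the following holds with probability tending to one as $N\to\infty$. For every external field $b$, possibly depending on time,
$$T_{\rm TV}(\varepsilon)\le C\log(N/\varepsilon)\qquad\text{for all }\varepsilon\in(0,1),$$
and for every $b$ that does not depend on time, $\lambda\ge1/C$.

*Proof.* Bandeira, Boedihardjo and van Handel [6] prove that a centered Gaussian $N\times N$ matrix $G$ satisfies
$$\mathbb E\|G\|\le2s+C'\sqrt{sv}\,(\log N)^{3/4}.$$
Here $C'$ is an absolute constant, $s^2=\max\{\|\mathbb EG^{\mathsf T}G\|,\|\mathbb EGG^{\mathsf T}\|\}$, and $v^2$ is the norm of the covariance matrix of the entries. In our case $s\le1$ and $v^2\le2/N$. Gaussian concentration then gives $\|G\|\le2+o(1)$ in probability.

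By Gaussian and chi-square tail bounds, the largest entry of $G$ tends to $0$, and the largest row and column norms tend to $1$. Hence (3.1) gives
$$\theta^2\le5\beta^2+4\beta^4+o(1),$$
and $5\beta^2+4\beta^4<1$ for $\beta\le0.418$. Apply Theorems 2.3 and 2.4. ∎

**Remark 3.4.** For $\tau=1$, the result of [28] covers a larger range of $\beta$. The new cases are those with $\tau<1$.

### 3.3. Networks storing a sequence

Let $\Xi$ be an $N\times p$ matrix of independent uniform signs, with $p=o(N)$. Let $W$ be a $p\times p$ matrix with $\|W\|\le1$, and let $J$ be $\beta N^{-1}\Xi W\Xi^{\mathsf T}$ with its diagonal set to zero. The choice $W=I$ is the Hopfield model. A cyclic shift $W$ gives the asymmetric couplings used to store a sequence of patterns [27].

By the standard bound for matrices with independent sub-Gaussian entries, $\|\Xi\|^2/N\to1$ in probability. The removed diagonal entries are at most $\beta p/N$ in absolute value. Each column of $J$ has norm at most $\beta N^{-1}\|\Xi\|\sqrt p$, which tends to $0$.

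Part 2 of Theorem 1.4 therefore applies for every $\beta<1$. With probability tending to one, it gives merging in time $O(\log N)$ simultaneously for all $W$ and $b$, which may depend on time. The threshold $\beta=1$ is sharp for this class, since $p=1$, $W=1$ is the Curie–Weiss model after a change of signs.

## 4. Logarithmic Sobolev inequalities

In this section the chain is time homogeneous. Set $a_{ji}=\max_x|\partial_ih_j(x)|$, and assume that, for some $B\ge1$,
$$\max_{j,x}|h_j(x)|\le B,\qquad\max_j\sum_ia_{ji}\le B,\qquad\max_i\sum_ja_{ji}\le B. \tag{4.1}$$
No smallness of $B$ is required. The letter $C$ denotes positive constants that depend only on $B$ and may change from line to line.

Let $c_j(x)=(1+e^{2x_jh_j(x)})^{-1}$ be the flip rate at $j$, and let $\kappa=(1+e^{2B})^{-1}$. Then $\kappa\le c_j\le1$ and, for $i\ne j$,
$$|c_j(x^i)-c_j(x)|\le a_{ji},\qquad|\log c_j(x^i)-\log c_j(x)|\le4a_{ji}. \tag{4.2}$$
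We write $\nabla_if(x)=f(x^i)-f(x)$ and $|\nabla f|^2=\sum_i(\nabla_if)^2$.

### 4.1. Short time estimates

The two lemmas of this subsection use only (4.1).

**Lemma 4.1.** For $0<t\le1$ and all $x,y,i$,
$$\min\{P_t(x^i,y),P_t(x,y^i)\}\ge C^{-1}t\,P_t(x,y). \tag{4.3}$$
Consequently $\pi(x^i)\le C\pi(x)$ and, for all $f>0$ and $t>0$,
$$|\nabla_i\log P_tf|\le C+\log_+(1/t). \tag{4.4}$$

*Proof.* Take as reference the process in which the sites flip independently at rate one. With respect to it, the law of a path $(X_s)_{s\le t}$ has density $\prod_jW_j$, where
$$W_j=\exp\Big(\int_0^t(1-c_j(X_s))\,ds\Big)\prod_{s\,:\,j\text{ flips at }s}c_j(X_{s-}).$$
Let $n_j$ be the number of flips at $j$, and set $M_i=\sum_ja_{ji}n_j$.

Fix the paths of all sites other than $i$. Let $w$ be the supremum of $\prod_{j\ne i}W_j$ over all paths of site $i$, with either initial value. By (4.2), and since $\kappa^{n_i}\le W_i\le e$,
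$$w\,e^{-4M_i-B}\kappa^{n_i}\le\prod_jW_j\le e\,w.$$
For $z,z'\in\{-1,1\}$ and $\ell\ge0$, let $Z_\ell(z,z')$ be the reference integral of $e^{\ell n_i}\prod_jW_j$ over the paths of site $i$ from $z$ to $z'$. Put $k=0$ if $z=z'$ and $k=1$ otherwise. Under the reference law $n_i$ is Poisson with mean $t$, and the path ends at $z'$ exactly when $n_i\equiv k\pmod2$. Hence
$$Z_0(z,z')\ge C^{-1}w\,e^{-4M_i}t^k,\qquad Z_\ell(z,z')\le Cw\,t^k\quad\text{for }0\le\ell\le8B. \tag{4.5}$$

Let $\mathbb E$ denote expectation for the chain started at $x$ and conditioned on $X_t=y$. By (4.5), the conditional expectation of $e^{8Bn_i}$ given the other paths is at most $Ce^{4M_i}$. Jensen's inequality gives
$$8B\,\mathbb En_i\le C+4\,\mathbb EM_i\le C+4B\max_j\mathbb En_j.$$
The maximum is finite because the density is bounded by $e^N$. Taking the maximum over $i$ shows that $\mathbb En_i\le C$, and so $\mathbb EM_i\le C$.

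Using (4.5) and Jensen's inequality again,
$$\frac{P_t(x^i,y)}{P_t(x,y)}=\mathbb E\,\frac{Z_0(-x_i,y_i)}{Z_0(x_i,y_i)}\ge C^{-1}t\,e^{-4\mathbb EM_i}\ge C^{-1}t.$$
The same argument applies to $y^i$, which proves (4.3).

The bound on $\pi$ follows from $\pi=\pi P_1$. Inequality (4.4) follows from (4.3) when $t\le1$, and from $P_t=P_1P_{t-1}$ when $t>1$. ∎

**Lemma 4.2.** For all $f>0$ and $t\ge0$,
$$\pi\big(|\nabla\sqrt{P_tf}|^2\big)\le e^{Ct}\,\pi\big(|\nabla\sqrt f|^2\big).$$

*Proof.* Set $\Phi(x,y)=(\sqrt{P_tf(x)}-\sqrt{P_tf(y)})^2$ and $\Phi_i(x)=\Phi(x,x^i)$. The function $(u,v)\mapsto(\sqrt u-\sqrt v)^2$ is convex. Therefore $\partial_t\Phi\le\widehat L\Phi$, where $\widehat L$ is the generator of any Markovian coupling of two copies of the chain.

At $(x,x^i)$, choose the following coupling. Site $i$ flips in one copy at a time, which leads to the diagonal, where $\Phi=0$. A site $j\ne i$ flips in both copies at rate $\min\{c_j(x),c_j(x^i)\}$, and in only one copy at rate at most $a_{ji}$.

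The joint flips at $j$ contribute at most $c_j(x)\nabla_j\Phi_i(x)+a_{ji}\Phi_i(x)$ to $\widehat L\Phi$. For the single flips, use
$$\Phi(x^j,x^i)\le2\Phi_i(x)+2\Phi_j(x),\qquad\Phi(x,(x^i)^j)\le2\Phi_i(x)+2\Phi_j(x^i).$$
Since $\nabla_i\Phi_i=0$, we obtain
$$\partial_t\Phi_i(x)\le L\Phi_i(x)+\sum_ja_{ji}\big(3\Phi_i(x)+2\Phi_j(x)+2\Phi_j(x^i)\big).$$
Integrate against $\pi$ and sum over $i$. By (4.1) and $\pi(x)\le C\pi(x^i)$, we get $\partial_t\sum_i\pi(\Phi_i)\le C\sum_i\pi(\Phi_i)$. The result follows. ∎

### 4.2. Entropy

For $f>0$, set
$$I(f)=\sum_j\pi\big[c_j\,f\,\psi(\nabla_j\log f)\big],\qquad\psi(u)=ue^u-e^u+1\ge0.$$
The identity $\pi(L(f\log f))=0$ gives
$$\frac d{dt}\operatorname{Ent}_\pi(P_tf)=-I(P_tf). \tag{4.6}$$

The next proposition turns the quadratic estimate (2.8) into a statement about entropy. Its proof adapts the semigroup proof of the HWI inequality by Bobkov, Gentil and Ledoux [10].

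**Proposition 4.3.** Assume (4.1), and assume (1.3) with $\theta\in(0,1)$. Set $\gamma=1-\theta^2$. If $g=P_1f$ with $f>0$, then
$$\operatorname{Ent}_\pi(g)\le C\int_0^\infty e^{-\gamma t/2}I(P_tg)\,dt.$$

*Proof.* We may assume that $\pi(g)=1$. Set $g_s=P_sg$. By (4.4), $|\nabla_j\log g_s|\le C$ for all $s\ge0$. Define
$$u_s=P_s\log g_s,\qquad\Theta(s)=\pi(g_{2s}u_s).$$
Then $\Theta(0)=\operatorname{Ent}_\pi(g)$, and $\Theta(s)\to0$ as $s\to\infty$ because $g_s\to1$.

We have $\partial_su_s=2Lu_s+P_s\Upsilon_s$, where
$$\Upsilon_s=\frac{Lg_s}{g_s}-L\log g_s=\sum_jc_j\big(e^{\nabla_j\log g_s}-1-\nabla_j\log g_s\big)\ge C^{-1}|\nabla\log g_s|^2.$$
Since $\pi(L(g_{2s}u_s))=0$, it follows that
$$\begin{aligned}\Theta'(s)&=2\pi(u_sLg_{2s}+g_{2s}Lu_s)+\pi(g_{2s}P_s\Upsilon_s)\\&=-2\sum_j\pi(c_j\,\nabla_jg_{2s}\,\nabla_ju_s)+\pi(g_{2s}P_s\Upsilon_s).\end{aligned} \tag{4.7}$$

Fix $s$. Let $\rho=g_{2s}\pi$ and $D=(\rho P_s)(|\nabla\log g_s|^2)$. The last term of (4.7) is at least $D/C$.

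On bounded intervals, $(e^u-1)^2$ is at most a constant times $\psi(u)$. By the Cauchy–Schwarz inequality, the sum in (4.7) is therefore at most
$$C\,I(g_{2s})^{1/2}\,\rho(|\nabla u_s|^2)^{1/2}$$
in absolute value.

Lemma 4.1 gives $\rho(x^i)\le C\rho(x)$, so the single-site conditional probabilities of $\rho$ are bounded away from $0$ and $1$. Apply (2.8) with initial measure $\rho$ to obtain
$$\rho(|\nabla u_s|^2)\le C\,\mathcal G_\rho(P_s\log g_s)\le Ce^{-\gamma s}\,\mathcal G_{\rho P_s}(\log g_s)\le Ce^{-\gamma s}D.$$
Thus
$$\Theta'(s)\ge\frac DC-C\big(e^{-\gamma s}I(g_{2s})\,D\big)^{1/2}\ge-Ce^{-\gamma s}I(g_{2s}).$$
Integrating over $s\ge0$ completes the proof. ∎

**Theorem 4.4.** Assume (4.1), and assume (1.3) with $\theta\in(0,1)$. Then $\alpha$ is bounded below by a positive constant depending only on $B$ and $\theta$.

*Proof.* Let $f>0$ and $g=P_1f$. By (4.6), $\int_0^\infty I(P_tg)\,dt=\operatorname{Ent}_\pi(g)$. Proposition 4.3 therefore gives, for every $T$,
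$$\operatorname{Ent}_\pi(g)\le C\int_0^TI(P_tg)\,dt+Ce^{-\gamma T/2}\operatorname{Ent}_\pi(g).$$
Choose $T=T(B,\theta)$ so that the last coefficient is at most $1/2$. Using (4.6) on $[0,1]$ as well, we obtain
$$\operatorname{Ent}_\pi(f)\le C\int_0^{T+1}I(P_tf)\,dt.$$

For all real $u$ we have $\psi(u)\le C(1+|u|)(e^{u/2}-1)^2$. By (4.4) and Lemma 4.2,
$$I(P_tf)\le C\big(1+\log_+(1/t)\big)\,e^{Ct}\,\pi\big(|\nabla\sqrt f|^2\big).$$
The right-hand side is integrable on $[0,T+1]$, and $\pi(|\nabla\sqrt f|^2)\le2\kappa^{-1}\mathcal E(\sqrt f)$. This proves the inequality for positive functions. The general case follows by continuity and from $\mathcal E(|f|)\le\mathcal E(f)$. ∎

The proof of Theorem 3.2 gives $\theta<1$ in both cases of Theorem 1.4. Part 3 of that theorem follows.

### 4.3. The relative sup norm

**Corollary 4.5.** Under the hypotheses of Theorem 4.4, there is $A=A(B,\theta)$ such that, for all $\varepsilon\in(0,1)$ and $t\ge A(1+\log(N/\varepsilon))$,
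$$\max_{x,y}\Big|\frac{P_t(x,y)}{\pi(y)}-1\Big|\le\varepsilon.$$

*Proof.* Let $\pi_*=\min_x\pi(x)$. Theorem 3.7 of [16], which does not assume reversibility, gives for $u\ge0$
$$\max_x\Big\|\frac{P_t(x,\cdot)}{\pi}-1\Big\|_{\ell^2(\pi)}\le e^{1-u}\qquad\text{if}\quad t\ge\frac1{2\alpha}\log_+\log\frac1{\pi_*}+\frac u\lambda.$$
The adjoint chain has the same Dirichlet form, so it satisfies the same bound. By the Cauchy–Schwarz inequality, $|P_{2t}(x,y)/\pi(y)-1|\le e^{2-2u}$ for such $t$. Lemma 4.1 gives $\log(1/\pi_*)\le CN$, and Theorems 2.3 and 4.4 bound $\lambda$ and $\alpha$ from below. ∎

### 4.4. A diluted spin glass

Fix $d\ge3$. Consider a directed graph on $N$ vertices, without loops or multiple edges, in which every in-degree and out-degree equals $d$. Put $J_{ji}=\pm\beta$, with independent uniform signs, on each edge $i\to j$, and $J_{ji}=0$ elsewhere.

The norm of $J/\beta$ is the spectral radius of a random signing of the associated $d$-regular bipartite graph on $2N$ vertices. Suppose that each ball of radius $R_N$ in this bipartite graph contains at most one cycle, where $R_N/(\log\log N)^2\to\infty$. Mohanty, O'Donnell and Paredes [23] show that the spectral radius is then at most $2\sqrt{d-1}+o(1)$ with probability tending to one.

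Hence, if $\beta\le1/(4\sqrt d)$ and the fields $b_i$ are bounded, Theorem 1.4 and Corollary 4.5 apply with probability tending to one. The invariant measure satisfies a logarithmic Sobolev inequality with a constant independent of $N$, and the chain mixes in the relative sup norm in time $O(\log N)$. To cover the same fields, Dobrushin's condition requires $\beta$ of order $1/d$.

## References

[1] Adhikari, A., Brennecke, C., Xu, C. and Yau, H.-T. (2024). Spectral gap estimates for mixed $p$-spin models at high temperature. *Probab. Theory Related Fields* **189**.

[2] Anari, N., Jain, V., Koehler, F., Pham, H. T. and Vuong, T.-D. (2022). Entropic independence: optimal mixing of down-up random walks. In *Proc. STOC 2022*.

[3] Anari, N., Jain, V., Koehler, F., Pham, H. T. and Vuong, T.-D. (2024). Universality of spectral independence with applications to fast mixing in spin glasses. In *Proc. SODA 2024*.

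[4] Auffinger, A. and Biswas, R. (2026). Langevin dynamics of non-reciprocally coupled spherical spin glasses. arXiv:2610.38230.

[5] Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. In *Séminaire de Probabilités XIX. Lecture Notes in Math.* **1123**. Springer.

[6] Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. *Invent. Math.* **234**.

[7] Bauerschmidt, R. and Bodineau, T. (2019). A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* **276**.

[8] Ben Arous, G. and Guionnet, A. (1995). Large deviations for Langevin spin glass dynamics. *Probab. Theory Related Fields* **102**.

[9] Boban, M., Li, A. and Oveis Gharan, S. (2026). Rank-1-perturbed trickledown theorems: mixing time of Glauber dynamics for the Sherrington–Kirkpatrick model up to $\beta\le\frac12+\varepsilon$. arXiv:2609.13138.

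[10] Bobkov, S. G., Gentil, I. and Ledoux, M. (2001). Hypercontractivity of Hamilton–Jacobi equations. *J. Math. Pures Appl.* **80**.

[11] Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. *J. Funct. Anal.* **232**.

[12] Caputo, P., Münch, F. and Salez, J. (2025). Entropy and curvature: beyond the Peres–Tetali conjecture. *Trans. Amer. Math. Soc.* **378**.

[13] Crisanti, A. and Sompolinsky, H. (1988). Dynamics of spin systems with randomly asymmetric bonds: Ising spins and Glauber dynamics. *Phys. Rev. A* **37**.

[14] Del Moral, P., Ledoux, M. and Miclo, L. (2003). On contraction properties of Markov kernels. *Probab. Theory Related Fields* **126**.

[15] Dembo, A., Lubetzky, E. and Zeitouni, O. (2021). Universality for Langevin-like spin glass dynamics. *Ann. Appl. Probab.* **31**.

[16] Diaconis, P. and Saloff-Coste, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6**.

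[17] Dyer, M., Goldberg, L. A. and Jerrum, M. (2009). Matrix norms and rapid mixing for spin systems. *Ann. Appl. Probab.* **19**.

[18] Eldan, R., Koehler, F. and Zeitouni, O. (2022). A spectral condition for spectral gap: fast mixing in high-temperature Ising models. *Probab. Theory Related Fields* **182**.

[19] Erbar, M., Henderson, C., Menz, G. and Tetali, P. (2017). Ricci curvature bounds for weakly interacting Markov chains. *Electron. J. Probab.* **22**.

[20] Grunwald, M. (1996). Sanov results for Glauber spin-glass dynamics. *Probab. Theory Related Fields* **106**.

[21] Levin, D. A., Luczak, M. J. and Peres, Y. (2010). Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. *Probab. Theory Related Fields* **146**.

[22] Liggett, T. M. (1985). *Interacting Particle Systems*. Springer.

[23] Mohanty, S., O'Donnell, R. and Paredes, P. (2020). Explicit near-Ramanujan graphs of every degree. In *Proc. STOC 2020*.

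[24] Monmarché, P. and Wang, S. (2024). Logarithmic Sobolev inequalities for non-equilibrium steady states. Preprint.

[25] OpenAI (2026). Critical mixing in the Sherrington–Kirkpatrick model. Preprint, github.com/openai/math.

[26] Saloff-Coste, L. and Zúñiga, J. (2011). Merging for inhomogeneous finite Markov chains, part II: Nash and log-Sobolev inequalities. *Ann. Probab.* **39**.

[27] Sompolinsky, H. and Kanter, I. (1986). Temporal association in asymmetric neural networks. *Phys. Rev. Lett.* **57**.

[28] Wang, S. (2026). Optimal mixing of Glauber dynamics for the Sherrington–Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.
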